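\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\def\eps{\varepsilon}
\def\E{\mathbf{E}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\cC{\mathcal{C}}
\def\cJ{\mathcal{J}}
\def\ON{\mathsf{ON}}
\def\OFF{\mathsf{OFF}}
\def\hmu{\widehat{\mu}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Phase transition in the cost of sequential assignment on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider sequential stochastic assignment on a finite graph, or on any
compact metric space. There are $n$ jobs at given positions, and $n$ workers
arrive at i.i.d.~positions with law $\mu$. Each worker must be given a free job
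at once, at a cost equal to the $p$-th power of the distance. On the line with
$p=2$ this is the problem of Derman, Lieberman and Ross. We show that the
largest possible ratio between the optimal expected cost and that of a prophet
has a \emph{phase transition} at this very exponent: it is bounded for $p<2$,
of order $\log n$ for $p=2$, and of order $n^{p/2-1}$ for $p>2$. Boundedness on
general spaces was known only for $p\le1$. For $p\le 2$ we also determine the
optimal expected cost of \emph{every} instance up to an absolute constant
factor, and we attain it with a strategy that does not know $\mu$. The formula
fails for each $p>2$. A main ingredient is that, for any $\mu$, $\sqrt n$ times
the Wasserstein error of the empirical measure is non-decreasing in $n$ up to a
factor $8p$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Here is a game for one player. A row of empty boxes is numbered $1,\dots,n$. In
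each of $n$ rounds a number $x$ is drawn uniformly from $\{1,\dots,n\}$, and
the player puts it into an empty box $y$, paying $|x-y|^p$. A \emph{prophet},
who knows all the numbers beforehand, sorts them and pays an amount of order
$n^{1+p/2}$. How much more does the player have to pay? When $p=2$, expanding
the square shows that the player is maximizing the sum of the products $xy$.
This is an instance of the \emph{sequential stochastic assignment} problem of
Derman, Lieberman and Ross \cite{DLR72}, in which workers with
i.i.d.~abilities $x$ are given jobs with known values $y$. They found the
optimal strategy by a rearrangement argument that depends on the ordering of
the line.

J\'arai \cite{J15} studied a version on a finite graph, where workers arrive at
random vertices, jobs sit on the edges, and a worker may only take an incident
job. He proved that the probability of placing every worker has a phase
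transition in the initial proportions of the jobs. His wider aim was to
understand controlled systems with spatial structure, where the rearrangement
argument is unavailable and the optimal strategy is unknown. His graph stays
fixed as $n\to\infty$, and his constants depend on it. In the game above, by
contrast, the graph is a path that grows with $n$. We ask what can be said
\emph{uniformly over all graphs}, when a worker may take any free job and pays
the $p$-th power of its distance.

For $p=1$ this problem is known as stochastic online metric matching. Gupta,
Guruganesh, Peng and Wajc \cite{GGPW19} showed that the player need only pay
$O((\log\log\log n)^2)$ times as much as the prophet, and a constant times as
much on trees. A constant factor on all metric spaces was obtained very
recently in \cite{FMV26,FK26,CC26}. By a reduction of Harada \cite{H26}, it can
be achieved without knowing the law of the workers. For Euclidean instances,
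growth rates of the cost were found by Kanoria \cite{K21}, by Yang and Yu
\cite{YY24}, and by Chen, Kanoria, Kumar and Zhang \cite{CKKZ23}. The last
paper also treats costs that are not metrics, in some cases up to logarithmic
factors.

We show that the constant factor persists for all $p<2$ and no further, and
that for every $p$ the game we started with is the worst case, up to a constant
factor. For $p\le2$ we find the order of the optimal cost of each individual
instance. Three features of these results seem worth pointing out.
\begin{enumerate}
\item The critical case is the classical one. In $\R^m$, the problem with $p=2$
is that of \cite{DLR72} with vector abilities, vector values and reward
$\langle x,y\rangle$. Our estimate of its optimal cost has constants that
depend neither on the dimension nor on the distribution.
\item At $p=2$ the prophet can be far ahead of every player, so comparison with
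the prophet does not identify good strategies. We prove a lower bound that
applies to all strategies directly. As in \cite{J15}, we never need to know the
optimal one.
\item The transition comes from an inequality for empirical measures
(Theorem \ref{thm:compare}) that makes no reference to the game. Roughly, it
says that between any two sample sizes, on any space, the Wasserstein error
cannot fall faster than at the rate of the central limit theorem.
\end{enumerate}

\subsection{Definition of the model}
\label{ssec:model}

Let $(S,d)$ be a compact metric space. The main example is the vertex set of a
finite connected graph with positive edge lengths and the shortest path
distance. An \emph{instance} consists of $S$, a probability measure $\mu$ on
$S$, and job positions $y_1,\dots,y_n\in S$, repetitions allowed. We write
$\nu=\frac1n\sum_i\delta_{y_i}$, and fix an exponent $p\ge1$. (Smaller
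exponents give nothing new, as $d^p$ is then a metric.)

We number the rounds \emph{backwards}, $t=n,n-1,\dots,1$, so that $t$ jobs are
free at the start of round $t$. The positions $X_n,\dots,X_1$ of the workers
are i.i.d.~with law $\mu$. In round $t$ the player sees $X_t$ and selects a
free job, whose position we call $Y_t$. The choice may depend on
$X_n,\dots,X_t$ and on independent randomness. The \emph{cost} of a strategy is
$\E\sum_t d(X_t,Y_t)^p$. We write $\ON$ for the infimum of the cost over all
strategies, and
\[
  \OFF=\E\min_{\pi}\sum_{t=1}^n d(X_t,y_{\pi(t)})^p\le\ON
\]
for the cost of the prophet, the minimum being over permutations.

For probability measures $\alpha,\beta$ on $S$, the Wasserstein distance
$W(\alpha,\beta)$ is the minimum of $\|d(X,Y)\|_p$ over couplings of
$X\sim\alpha$ and $Y\sim\beta$. Here $\|\cdot\|_p$ is the $L^p$ norm of a
random variable. Let $\hmu_k$ be the empirical measure of $k$ independent
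points with law $\mu$. We define
\begin{equation}\label{e:defs}
  w_k=w_k(\mu)=\|W(\hmu_k,\mu)\|_p,\qquad D=W(\mu,\nu),\qquad
  \Phi=nD^p+\sum_{k=1}^n w_k^p .
\end{equation}
The first term of $\Phi$ measures the initial mismatch between workers and
jobs. The term $w_k^p$ measures the mismatch due to chance when $k$ jobs
remain.

\subsection{Main results}
\label{ssec:main}

Let
\[
  \Lambda_n(p)=\frac1n\sum_{k=1}^n\Big(\frac nk\Big)^{p/2},
  \qquad\text{so that as $n\to\infty$,}\qquad
  \Lambda_n(p)\sim
  \begin{cases}
   2/(2-p) & \text{if $p<2$;}\\
   \log n & \text{if $p=2$;}\\
   \zeta(p/2)\,n^{p/2-1} & \text{if $p>2$.}
  \end{cases}
\]

\begin{theorem}\label{thm:transition}
Given $p_0\ge2$, there are $c,C>0$ such that the following holds for all
$1\le p\le p_0$ and $n\ge2$.\\
(i) Every instance satisfies $\ON\le C\,\Lambda_n(p)\,\OFF$. This bound is
achieved by a strategy that does not depend on $\mu$.\\
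(ii) On the path with $n$ vertices, with one job at each vertex and $\mu$
uniform, $\ON\ge c\,\Lambda_n(p)\,\OFF$.
\end{theorem}

The constants are uniform in $p$, so the theorem also describes the critical
window. It has width of order $1/\log n$, since
$\Lambda_n(2+2x/\log n)\sim x^{-1}(e^x-1)\log n$. Our second main result
concerns individual instances.

\begin{theorem}\label{thm:value}
(i) There is an absolute constant $c>0$ such that for $1\le p\le2$ every
instance satisfies
\[
  c\,\Phi\le\ON\le2\,\Phi .
\]
The strategy of Theorem \ref{thm:transition}(i) costs at most $25\,\Phi$. It is
therefore optimal up to an absolute constant on every instance, even among
strategies that know $\mu$.\\
(ii) For each $p>2$ there is $c_p>0$ such that every instance with $n\ge2$
satisfies
\[
  c_p\,(\log n)^{-\frac{p-2}{p-1}}\,\Phi\le\ON\le2^{p-1}\Phi .
\]
(iii) For each $p>2$, the infimum of $\ON/\Phi$ over instances on finite graphs
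is $0$.
\end{theorem}

Both theorems rest on the following comparison of sample sizes, and on the
method of its proof.

\begin{theorem}\label{thm:compare}
For every $S$, $\mu$ and $p\ge1$, and all $1\le k\le n$, we have
$\sqrt k\,w_k\le 8p\,\sqrt n\,w_n$.
\end{theorem}

The exponent $1/2$ cannot be lowered, as $w_k$ has order $k^{-1/2}$ for the
uniform law on an interval. For $p=1$, a version with an additional factor
$\log n$ is proved in \cite{GGPW19} by embedding into trees. In view of
\cite{FMV26,FK26,CC26}, we claim Theorems \ref{thm:transition}--\ref{thm:compare}
as new only for $p>1$.

In the plane, our method for lower bounds gives the exact constant.

\begin{theorem}\label{thm:torus}
Let $S=\R^2/\Z^2$, let $\mu$ be uniform and let $p=2$. For any sequence of job
configurations with $nD^2=o(\log^2n)$ we have $\ON\sim\frac1{8\pi}\log^2n$.
\end{theorem}

This is a sequential counterpart of the theorem of Ambrosio, Stra and Trevisan
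\cite{AST19}, which states that in this setting
\begin{equation}\label{e:AST}
  w_k^2\sim\frac{\log k}{4\pi k},\qquad k\to\infty .
\end{equation}
For example, if the jobs form a square grid, then $nD^2=1/6$ and the prophet
pays $(1+o(1))\frac1{4\pi}\log n$.

Theorem \ref{thm:transition} can be restated without reference to a metric.

\begin{corollary}\label{cor:quasi}
Fix $K\ge1$. In place of $d^p$, allow any symmetric cost $\gamma\ge0$ on a
finite set that vanishes exactly on the diagonal and satisfies
$\gamma(x,z)\le K(\gamma(x,y)+\gamma(y,z))$. The supremum of $\ON/\OFF$ over
such instances with $n$ jobs is bounded if $K<2$, is of order $\log n$ if
$K=2$, and is of order $n^{(\log_2K-1)/2}$ if $K>2$.
\end{corollary}

Some assumption of this kind is needed. In the model of \cite{J15}, charge $1$
for a job that is not incident with the worker, and $0$ otherwise. Inside
J\'arai's reachable region the prophet's cost is exponentially small, by Hall's
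theorem, while the player pays at least $1/3$ on average in the last round.

\begin{remark}
Theorems \ref{thm:transition}--\ref{thm:compare} extend to Polish spaces when
$\mu$ has a finite $p$-th moment. Indeed, $\mu$ can be approximated by a
finitely supported $\mu'$. This changes $D$, $w_k$, $(\ON/n)^{1/p}$ and
$(\OFF/n)^{1/p}$ by at most $2W(\mu,\mu')$, and our constants do not depend on
$S$. The analysis of the strategies does not use compactness.
\end{remark}

Section \ref{sec:main-proof} contains the proofs of Theorems \ref{thm:compare}
and \ref{thm:transition} and of Corollary \ref{cor:quasi}. Theorems
\ref{thm:value} and \ref{thm:torus} are proved in Section \ref{sec:critical}.
Section \ref{sec:open} lists some open questions.

\section{Proof of the phase transition}
\label{sec:main-proof}

Unless stated otherwise, $1\le p\le p_0$, and $c,C$ denote positive constants
that depend only on $p_0$.

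\subsection{Basic properties of $W$}
\label{ssec:prelim}

We use freely that $W$ is a metric, that optimal couplings exist, and that
$W^p$ is jointly convex in its arguments; see \cite{Vbook}. By Birkhoff's
theorem, $\OFF=n\,\E W(\hmu_n,\nu)^p$.

\begin{lemma}\label{lem:basic}\ \\
(i) The sequence $w_k$ is non-increasing.\\
(ii) For any probability measure $\mu'$ we have
$w_k(\mu')\le w_k(\mu)+2W(\mu,\mu')$.\\
(iii) We have $nD^p\le\OFF$ and $nw_n^p\le2^p\,\OFF$.
\end{lemma}

\begin{proof}
(i) The measure $\hmu_{k+1}$ is the average of the $k+1$ empirical measures
obtained by omitting one point. Apply convexity.

(ii) Sampling $k$ independent pairs from an optimal coupling gives
$\|W(\hmu_k,\hmu'_k)\|_p\le W(\mu,\mu')$. Apply the triangle inequality.

(iii) The first bound is Jensen's inequality. The second follows from it,
because $w_n\le(\OFF/n)^{1/p}+D$.
\end{proof}

For $p=1$, the distance $W(\sigma,\mu)$ is a norm of $\sigma-\mu$. For $p>1$ it
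is not, but one half of homogeneity survives. The next lemma is a discrete form
of Peyre's comparison of $W$ with a negative Sobolev norm \cite{P18}.

\begin{lemma}\label{lem:scale}
For any probability measure $\sigma$ and $0<\theta\le1$ we have
\[
  W(\sigma,\mu)\le\frac p\theta\,W\big((1-\theta)\mu+\theta\sigma,\ \mu\big).
\]
\end{lemma}

\begin{proof}
Let $r_i=(1-\theta)^i$ and $\sigma_i=r_i\mu+(1-r_i)\sigma$, $i\ge0$. Then
$\sigma_{i+1}=r_i\sigma_1+(1-r_i)\sigma$, so joint convexity gives
$W(\sigma_{i+1},\sigma_i)\le r_i^{1/p}\,W(\sigma_1,\mu)$. We have
$\sigma_0=\mu$ and $W(\sigma_i,\sigma)\to0$. Sum over $i$, and use
$(1-\theta)^{1/p}\le1-\theta/p$.
\end{proof}

\subsection{Halving}
\label{ssec:halving}

A \emph{$k$-splitting} of $\mu$ is a family of $2k$ probability measures
$\mu_l^+,\mu_l^-$, $1\le l\le k$, whose average is $\mu$. Given signs
$\eps\in\{+,-\}^k$, we keep one measure from each pair and put
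\[
  \mu^\eps=\frac1k\sum_{l=1}^k\mu_l^{\eps_l}
  =\mu+\frac1{2k}\sum_{l=1}^k\eps_l(\mu_l^+-\mu_l^-).
\]
Note that $\mu^\eps\le2\mu$. Let $h_k$ be the supremum of
$\|W(\mu^\eps,\mu)\|_p$ over all $k$-splittings, where $\eps$ is uniformly
random.

\begin{proposition}\label{prop:halving}
For $1\le k\le m$ we have
\[
  w_k\le w_{2k}+h_k\qquad\text{and}\qquad h_k\le2p\sqrt{m/k}\;w_m .
\]
\end{proposition}

For the second inequality we read the signs off a sample of size $m$. The idea
of conditioning on the more heavily loaded bins comes from \cite{GGPW19}.

\begin{lemma}\label{lem:signs}
Fix a $k$-splitting, and let $X_1,\dots,X_m$ be i.i.d.~with law $\mu$, where
$m\ge k$. From these points and independent randomness one can construct a
uniformly distributed $\eps\in\{+,-\}^k$ such that, given $\eps$, each $X_t$
has law $(1-\theta)\mu+\theta\mu^\eps$. Here $\theta$ is non-random and
$\frac12\sqrt{k/m}\le\theta\le1$.
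\end{lemma}

\begin{proof}
Give $X_t$ the label $(l,\pm)$ with probability
$\frac1{2k}\frac{d\mu_l^\pm}{d\mu}(X_t)$. The labels are i.i.d.~and uniform.
Given all of them, a point with label $(l,\pm)$ has law $\mu_l^\pm$. Let
$N_l^\pm$ be the number of such points, and let $\eps_l$ be the sign of
$\Delta_l=N_l^+-N_l^-$, decided by a fair coin if $\Delta_l=0$.

Exchanging the two labels of one pair, and reversing its coin, preserves the
joint law of the labels and coins. It flips one sign, and changes none of the
numbers $N_l^++N_l^-$ and $|\Delta_l|$. Hence $\eps$ is uniform and independent
of these numbers, and
\[
  \E[N_l^\pm\,|\,\eps]=\frac m{2k}(1\pm\eps_l\theta),
  \qquad\text{where }\theta=\frac km\,\E|\Delta_1| .
\]
By exchangeability, $X_t$ has label $(l,\pm)$ with conditional probability
$(1\pm\eps_l\theta)/2k$, which gives the stated law. With $r=m/k\ge1$ we have
$\E\Delta_1^2=r$ and $\E\Delta_1^4\le r+3r^2\le4r^2$. H\"older's inequality
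gives
$\sqrt r\ge\E|\Delta_1|\ge(\E\Delta_1^2)^{3/2}(\E\Delta_1^4)^{-1/2}\ge\sqrt r/2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:halving}.]
Take $2k$ independent points $x_l^\pm$ with law $\mu$ and empirical measure
$\hmu_{2k}$, and an independent uniform $\eps$. The points $x_l^{\eps_l}$ form
an i.i.d.~sample; call its empirical measure $\hmu_k$. Condition on the $2k$
points. An optimal coupling of $\hmu_{2k}$ and $\mu$ provides a $k$-splitting
with
\[
  \frac1{2k}\sum_{l,\pm}\int d(x_l^\pm,y)^p\,\mu_l^\pm(dy)=W(\hmu_{2k},\mu)^p .
\]
Sending $x_l^{\eps_l}$ to $\mu_l^{\eps_l}$ for each $l$ couples $\hmu_k$ with
$\mu^\eps$. Averaging over $\eps$ alone, we get
$\E_\eps W(\hmu_k,\mu^\eps)^p\le W(\hmu_{2k},\mu)^p$. Therefore
\[
  \big(\E_\eps W(\hmu_k,\mu)^p\big)^{1/p}\le W(\hmu_{2k},\mu)+h_k ,
\]
and the first inequality follows on taking $L^p$ norms.

For the second, fix any $k$-splitting. In Lemma \ref{lem:signs} we have
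$\E[\hmu_m\,|\,\eps]=(1-\theta)\mu+\theta\mu^\eps$. Jensen's inequality and
Lemma \ref{lem:scale} give
\[
  w_m\ge\big\|W\big((1-\theta)\mu+\theta\mu^\eps,\mu\big)\big\|_p
  \ge\frac\theta p\,\|W(\mu^\eps,\mu)\|_p . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:compare}.]
Let $L\ge0$ be the least integer with $2^Lk\ge n$. By Proposition
\ref{prop:halving} and Lemma \ref{lem:basic}(i),
\[
  w_k\le w_{2^Lk}+\sum_{0\le l<L}h_{2^lk}
  \le w_n+\frac{2p}{1-2^{-1/2}}\sqrt{\frac nk}\,w_n
  \le8p\sqrt{\frac nk}\,w_n . \qedhere
\]
\end{proof}

\subsection{Two strategies}
\label{ssec:strategies}

A randomized move amounts to a coupling of $\mu$ with a law on the free jobs;
compare the description of moves by flows in \cite{J15}. Our first strategy
always takes this law to be uniform. It is the \emph{fair-bias} rule of
\cite{GGPW19}, and a similar formula for the cost of a related rule appears in
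\cite{CKKZ23}. The second strategy reduces an unknown $\mu$ to the case
$\mu=\nu$. For $p=1$ such a reduction is due to Harada \cite{H26}.

\begin{proposition}\label{prop:strategies}\ \\
(i) There is a strategy with cost at most
$\sum_{k=1}^n(D+w_k)^p\le2^{p-1}\Phi$.\\
(ii) There is a strategy that does not depend on $\mu$, with cost at most
$5^p\Phi$.
\end{proposition}

\begin{proof}
(i) Let $I$ be the set of free jobs in round $k$, and let
$\nu_I=\frac1k\sum_{i\in I}\delta_{y_i}$. Couple $\mu$ optimally with the
position of a uniform element of $I$, and select a job according to its
conditional law given $X_k$. Given the past, all free jobs are equally likely
to be taken. By induction $I$ is a uniform $k$-subset of $\{1,\dots,n\}$, and
round $k$ costs $\E W(\nu_I,\mu)^p$.

An optimal coupling of $\nu$ and $\mu$ gives probability measures $\alpha_i$
with average $\mu$, such that $\frac1n\sum_i\int d(y_i,x)^p\alpha_i(dx)=D^p$.
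Put $\alpha_I=\frac1k\sum_{i\in I}\alpha_i$. Then
$\|W(\nu_I,\alpha_I)\|_p\le D$, so it remains to show that
$\|W(\alpha_I,\mu)\|_p\le w_k$. Draw $k$ independent uniform indices, and for
each drawn index $i$ a point with law $\alpha_i$. These points are i.i.d.~with
law $\mu$. Let $I$ be uniform among the $k$-sets containing all drawn indices.
By symmetry $I$ is a uniform $k$-set, and given $I$ each drawn index is uniform
on $I$. Hence $\E[\hmu_k\,|\,I]=\alpha_I$, and Jensen's inequality applies.

(ii) In round $t$ the player has seen $s=n-t+1$ workers. Consider the
$s\times n$ matrices that describe an optimal coupling of a uniform one of
these workers with a uniform one of \emph{all} $n$ jobs. Take the one of least
Euclidean norm. It is unique, so permuting the workers permutes its rows. Draw
a job from the normalized row of the current worker, and call its position
$Z_t$.

Condition on the multiset $\{X_n,\dots,X_t\}$ and on $(X_u,Z_u)_{u<t}$. The
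later draws treat the first $s$ workers symmetrically, so $X_t$ is a uniform
element of the multiset. Thus $Z_t$ has conditional law $\nu$, and
$\|d(X_t,Z_t)\|_p=\|W(\hmu_s,\nu)\|_p\le w_s+D$. In particular,
$Z_n,\dots,Z_1$ are i.i.d.~with law $\nu$. The player applies strategy (i),
with $\nu$ in place of $\mu$, to these points. By (i) and Lemma
\ref{lem:basic}(ii), $\|d(Z_t,Y_t)\|_p\le w_t(\nu)\le w_t+2D$. By Minkowski's
inequality, the $p$-th root of the cost is at most
$2(\sum_kw_k^p)^{1/p}+3(nD^p)^{1/p}\le5\Phi^{1/p}$.
\end{proof}

\subsection{A lower bound for all strategies}
\label{ssec:lower}

In this section $3/2\le p\le p_0$ and $n\ge2$. We write
\[
  q=\frac p{p-1},\qquad J=\lfloor\log_2n\rfloor,\qquad
  m_i=2^i\,h_{2^i}^p\quad(0\le i<J).
\]
We think of $m_i$ as the cost caused by the fluctuations of the block of rounds
$2^i<t\le2^{i+1}$. The difficulty is to add up these costs, since a single move
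late in the game may correct the fluctuations of many blocks at once. To deal
with this, we allow block $j$ to be examined through a coarser splitting, of
size $2^{i(j)}$.

\begin{proposition}\label{prop:lower}
Let $\cJ\subset\{0,\dots,J-1\}$, and for each $j\in\cJ$ let $0\le i(j)\le j$ be
an integer. Put
\[
  a_j=2^{(j-i(j))(1-p/2)}\,m_{i(j)},\qquad \tau_j=2^{-(j-i(j))(p-1)/2}.
\]
Then
\[
  \sum_{j\in\cJ}a_j\le C\Big(1+\sum_{j\in\cJ}\tau_j\Big)\,\ON .
\]
\end{proposition}

We need two lemmas. The first is the only place where we use that the player
cannot see the future. It is a simple case of the martingale duality of
stochastic control \cite{BSS10}.

\begin{lemma}\label{lem:identity}
Fix a strategy and $s\le n$. Let $\phi$ be a bounded random function on $S$,
determined by $X_s,\dots,X_1$ and by randomness independent of the game.
Suppose that $\E\phi(y)=0$ for each $y\in S$. Then
\[
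  \sum_{t\le s}\E\,\phi(X_t)=\sum_{t\le s}\E\,[\phi(X_t)-\phi(Y_t)] .
\]
\end{lemma}

\begin{proof}
The multiset $\{Y_s,\dots,Y_1\}$ consists of the positions of the jobs that are
free at the start of round $s$. It is therefore independent of $\phi$, and
$\E\sum_{t\le s}\phi(Y_t)=0$.
\end{proof}

The second lemma supplies test functions. They are Kantorovich potentials,
smoothed by infimal convolution in the spirit of Lasry and Lions \cite{LL86}.
It matters that in \eqref{e:test} the function $g$ is evaluated at $x$ only,
because we know the law of $X_t$ but not that of $Y_t$.

\begin{lemma}\label{lem:test}
Let $\kappa=(6p)^{-p}$. For any probability measure $\sigma$ there are
continuous functions $f$ and $g\ge0$ on $S$ such that
\begin{equation}\label{e:test}
  |f(x)-f(y)|\le d(x,y)^p+g(x)\,d(x,y),\qquad x,y\in S,
\end{equation}
and
\[
  \int f\,d(\sigma-\mu)=\kappa\,W(\sigma,\mu)^p,\qquad
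  \int g^q\,d\mu\le W(\sigma,\mu)^p .
\]
\end{lemma}

\begin{proof}
We may assume $\sigma\ne\mu$. For a continuous function $u$, let $Q_0u=u$ and
\[
  Q_su(x)=\min_{z\in S}\{u(z)+s^{1-p}d(x,z)^p\},\qquad s>0 .
\]
This is non-increasing in $s$. By convexity,
$(s+r)^{1-p}(a+b)^p\le s^{1-p}a^p+r^{1-p}b^p$ for $a,b\ge0$ and $s,r>0$. Hence
\begin{equation}\label{e:HL}
  Q_{s+r}u(y)\le Q_su(x)+r^{1-p}d(x,y)^p,\qquad s\ge0,\ r>0 .
\end{equation}
Let $\sigma'=(\sigma+\mu)/2$. Kantorovich duality \cite[Theorem 5.10]{Vbook},
for the cost $3^{1-p}d^p$, gives a continuous $u$ with
\[
  \int Q_3u\,d\sigma'-\int u\,d\mu=3^{1-p}\,W(\sigma',\mu)^p .
\]
Put $v=\int_1^2Q_su\,ds$ and $\lambda=u-Q_3u$, so that $Q_3u\le v\le u$. For
$0<r\le1\le s\le2$, two applications of \eqref{e:HL} give
\[
  Q_{s+r}u(x)-r^{1-p}d(x,y)^p\le Q_su(y)\le Q_{s-r}u(x)+r^{1-p}d(x,y)^p .
\]
We integrate over $s\in[1,2]$. The function $s\mapsto Q_su(x)$ has oscillation
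$\lambda(x)$ on $[0,3]$, so shifting the range of integration by $r$ changes
its integral by at most $r\lambda(x)$. Thus
$|v(x)-v(y)|\le r^{1-p}d(x,y)^p+r\lambda(x)$. For $x\ne y$, the choice
$r=\min\{1,d(x,y)\lambda(x)^{-1/p}\}$ yields
\[
  |v(x)-v(y)|\le d(x,y)^p+2\lambda(x)^{1/q}\,d(x,y).
\]
Next, using $2\sigma'\ge\mu$ and Lemma \ref{lem:scale} with $\theta=1/2$, we
have
\begin{align*}
  \Gamma:=\int v\,d(\sigma-\mu)
  &=2\cdot3^{1-p}\,W(\sigma',\mu)^p+2\int(v-Q_3u)\,d\sigma'+2\int(u-v)\,d\mu\\
  &\ge\kappa\,W(\sigma,\mu)^p+\int\lambda\,d\mu .
\end{align*}
Let $b=\kappa W(\sigma,\mu)^p/\Gamma\in(0,1]$, and take $f=bv$ and
$g=2b\lambda^{1/q}$. The first two claims are immediate. For the third,
$\int g^qd\mu\le2^qb\,\Gamma=2^q\kappa\,W(\sigma,\mu)^p$, and $2^q\kappa\le1$
because $p\ge3/2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}.]
Fix a strategy. Let $d_t=\|d(X_t,Y_t)\|_p$, with $d_t=0$ for $t>n$, so that the
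cost is $\cC=\sum_td_t^p$.

Fix $j\in\cJ$, and write $i=i(j)$ and $h=h_{2^i}$. Choose a $2^i$-splitting
with $\E W(\mu^\eps,\mu)^p\ge h^p/2$. Construct $\eps$ by Lemma
\ref{lem:signs} from the $2^j$ workers $X_t$, $2^j<t\le2^{j+1}$, so that
$\theta\ge\frac12\,2^{-(j-i)/2}$. Let $f_\eps,g_\eps$ be the functions of Lemma
\ref{lem:test} for $\sigma=\mu^\eps$, and let $\bar f,\bar g$ be their averages
over $\eps$. We apply Lemma \ref{lem:identity} with $s=2^{j+1}$ and
\[
  \phi=\tau_j\,(f_\eps-\bar f\,).
\]
For $t\le2^j$ the worker $X_t$ is independent of $\eps$, so $\E\phi(X_t)=0$.
Each of the other $2^j$ workers has conditional law
$\mu+\theta(\mu^\eps-\mu)$. Therefore
\begin{equation}\label{e:gain}
  \sum_{t\le s}\E\,\phi(X_t)=2^j\tau_j\theta\;\E\int f_\eps\,d(\mu^\eps-\mu)
  \ge\frac\kappa4\,2^j\,2^{-(j-i)p/2}h^p=\frac\kappa4\,a_j .
\end{equation}
On the other hand, \eqref{e:test} gives
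\[
  \phi(X_t)-\phi(Y_t)\le2\tau_j\,d(X_t,Y_t)^p
  +\tau_j\big(g_\eps(X_t)+\bar g(X_t)\big)\,d(X_t,Y_t).
\]
Given $\eps$, the law of $X_t$ is at most $2\mu$. Since
$\E\int g_\eps^q\,d\mu\le h^p$, it follows that
\[
  \tau_j\,\|g_\eps(X_t)+\bar g(X_t)\|_q\le3\tau_jh^{p-1}=3\,(2^{-j}a_j)^{1/q}.
\]
Lemma \ref{lem:identity}, \eqref{e:gain} and H\"older's inequality now give
\begin{equation}\label{e:block}
  \frac\kappa4\,a_j\le2\tau_j\,\cC+3\,a_j^{1/q}\,b_j,
  \qquad\text{where }b_j=2^{-j/q}\sum_{t\le2^{j+1}}d_t .
\end{equation}
For $2^{j+1}\le m<2^{j+2}$ we have
$\frac1m\sum_{t\le m}d_t\ge\frac14\,2^{-j/p}b_j$. Hence, by Hardy's inequality
for averages,
\[
  \sum_jb_j^p\le4^p\sum_{m\ge1}\Big(\frac1m\sum_{t\le m}d_t\Big)^p
  \le(4q)^p\,\cC .
\]
Write $a=\sum_{j\in\cJ}a_j$ and $\tau=\sum_{j\in\cJ}\tau_j$. Summing
\eqref{e:block} and using H\"older's inequality, we get
\[
  \frac\kappa4\,a\le2\tau\,\cC+12q\,a^{1/q}\,\cC^{1/p}.
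\]
One of the two terms on the right is at least $\kappa a/8$. So either
$a\le16\tau\cC/\kappa$ or $a\le(96q/\kappa)^p\,\cC$. As $q\le3$, this proves
the proposition.
\end{proof}

\subsection{Proof of the main theorem}
\label{ssec:proof-main}

\begin{proof}[Proof of Theorem \ref{thm:transition}(i).]
Theorem \ref{thm:compare} and Lemma \ref{lem:basic}(iii) give
\[
  \Phi\le nD^p+(8p)^p\Lambda_n(p)\,nw_n^p
  \le\big(1+(16p)^p\Lambda_n(p)\big)\,\OFF .
\]
Since $\Lambda_n(p)\ge1$, the claim follows from Proposition
\ref{prop:strategies}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:transition}(ii).]
If $p\le3/2$, then $\Lambda_n(p)\le4$, and $\ON\ge\OFF$ suffices. Let
$p\ge3/2$. Split $\mu$ into its left and right halves, sharing the middle
vertex if $n$ is odd. The mean of each half differs from that of $\mu$ by at
least $n/5$, so $h_1\ge n/5$. Apply Proposition \ref{prop:lower} with $i(j)=0$
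for all $0\le j<J$. Then $\sum_j\tau_j\le\sum_{j\ge0}2^{-j/4}<7$, and hence
\[
  \ON\ge c\,n^p\sum_{0\le j<J}2^{j(1-p/2)}\ge\frac c3\,n^p\sum_{k=1}^nk^{-p/2}
  =\frac c3\,n^{1+p/2}\Lambda_n(p).
\]
The prophet can give the $i$-th worker from the left the job at vertex $i$.
Each distance is then at most $M=\max_{0\le x\le n}|\#\{t:X_t\le x\}-x|$, the
maximum being over integers. The Dvoretzky--Kiefer--Wolfowitz inequality gives
$\|M\|_p\le C\sqrt n$, so $\OFF\le Cn^{1+p/2}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:quasi}.]
Let $p=\log_2(2K)$. Then $\rho=\gamma^{1/p}$ satisfies
$\rho(x,z)\le2\max\{\rho(x,y),\rho(y,z)\}$. Frink's lemma \cite{F37} states
that for such $\rho$ there is a metric $d$ with $d\le\rho\le4d$. So the upper
bounds follow from Theorem \ref{thm:transition}(i). The lower bounds follow
from part (ii), since the cost $d^p$ satisfies the hypothesis with
$K=2^{p-1}$.
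\end{proof}

\section{The optimal cost at and above the critical exponent}
\label{sec:critical}

The upper bounds in Theorem \ref{thm:value} are contained in Proposition
\ref{prop:strategies}. We prove the lower bounds in Section \ref{ssec:value},
treat the torus in Section \ref{ssec:torus}, and construct the example for
Theorem \ref{thm:value}(iii) in Section \ref{ssec:example}.

\subsection{Lower bounds for an arbitrary instance}
\label{ssec:value}

For $n=1$ we have $\ON=\OFF$, and Lemma \ref{lem:basic}(iii) gives what is
needed. So let $n\ge2$. We keep the notation of Section \ref{ssec:lower}.

\begin{lemma}\label{lem:reduce}
Let $3/2\le p\le p_0$. Then $m_i\le C\,\ON$ for all $i<J$, and
$\Phi\le C\big(\ON+\sum_{i<J}m_i\big)$.
\end{lemma}

\begin{proof}
The first claim is Proposition \ref{prop:lower} for a single $j$, with
$i(j)=j$. For the second, put $m_J=2^Jw_{2^J}^p$. By Theorem
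\ref{thm:compare} and Lemma \ref{lem:basic}(iii), both $m_J$ and $nD^p$ are at
most $C\,\ON$. Iterating $w_k\le w_{2k}+h_k$ gives
\[
  2^{i/p}w_{2^i}\le\sum_{l=i}^J2^{-(l-i)/p}\,m_l^{1/p},\qquad0\le i\le J .
\]
By Lemma \ref{lem:basic}(i) and Young's convolution inequality,
$\sum_{k\le n}w_k^p\le\sum_{i\le J}2^iw_{2^i}^p\le C\sum_{l\le J}m_l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:value}(i).]
It is enough to treat $p=2$. Indeed, for $p<2$ the function $d^{p/2}$ is a
metric, and replacing $(d,p)$ by $(d^{p/2},2)$ changes neither $\ON$ nor
$\Phi$.

When $p=2$ we have $a_j=m_{i(j)}$ in Proposition \ref{prop:lower}. Thus one
splitting can be reused in all larger blocks with no loss in $a_j$, while the
weights $\tau_j$ decay geometrically. Let $m^*=\max_{i<J}m_i$, and sort the
indices with $m_i>0$ into the classes
\[
  I_r=\{0\le i<J:\ 2^{-r-1}m^*<m_i\le2^{-r}m^*\},\qquad r=0,1,\dots .
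\]
For non-empty $I_r$ let $i_r=\min I_r$. We put $j\in I_r$ into $\cJ$ if
$j\ge i_r+r$, and in that case we set $i(j)=i_r$. Then $m_j\le2a_j$ for
$j\in\cJ$, and
\[
  \sum_{j\in\cJ}\tau_j\le\sum_{r\ge0}\sum_{l\ge r}2^{-l/2}<12 .
\]
Proposition \ref{prop:lower} gives $\sum_{j\in\cJ}m_j\le C\,\ON$. At most $r$
elements of $I_r$ were left out, so
$\sum_{j<J,\,j\notin\cJ}m_j\le\sum_rr2^{-r}m^*=2m^*$. The two claims of Lemma
\ref{lem:reduce} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:value}(ii).]
Let $L=\lceil\frac2{p-1}\log_2(J+1)\rceil$, and take $i(j)=j-L$ for
$L\le j<J$. Then $\sum_j\tau_j\le1$, so Proposition \ref{prop:lower} gives
$\sum_{i<J-L}m_i\le C\,2^{L(p/2-1)}\,\ON$. By Lemma \ref{lem:reduce},
\[
  \Phi\le C\big(2^{L(p/2-1)}+L\big)\,\ON
  \le C_p\,(\log n)^{\frac{p-2}{p-1}}\,\ON . \qedhere
\]
\end{proof}

\subsection{The exact constant on the torus}
\label{ssec:torus}

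\begin{proof}[Proof of Theorem \ref{thm:torus}.]
Proposition \ref{prop:strategies}(i) gives
$\ON^{1/2}\le(nD^2)^{1/2}+(\sum_{k\le n}w_k^2)^{1/2}$, and the upper bound
follows from \eqref{e:AST}.

For the lower bound we use a truncated Green function, as is customary in
planar matching \cite{AST19}. Fix $0<\beta<1/4$; constants in this proof may
depend on $\beta$. For $n^\beta\le s\le n$ let
\[
  G_s(z)=\sum_{\xi\in\Z^2,\ 0<|\xi|\le s^{1/2-\beta}}
  \frac{\cos(2\pi\langle\xi,z\rangle)}{4\pi^2|\xi|^2},
\]
and let $G_s=0$ for $s<n^\beta$. We have $\int G_s\,d\mu=0$,
$\nabla G_s(0)=0$ and $\int|\nabla G_s|^2d\mu=G_s(0)$. Moreover
$G_s(0)=\frac{1-2\beta}{4\pi}\log s+O(1)$ for $s\ge n^\beta$, so that
\[
  a:=\sum_{s\le n}\frac{G_s(0)}s\sim(1-2\beta)(1-\beta^2)\,\frac{\log^2n}{8\pi}.
\]
Put $\phi_s(x)=G_s(x-X_s)/s$ and $f_t=\sum_{s\ge t}\phi_s$. Fix a strategy with
cost $\cC$. We apply Lemma \ref{lem:identity} to each $\phi_s$, sum over $s$,
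and use Taylor's formula. With $H$ the largest operator norm of the Hessian of
any $f_t$ at any point, this gives
\begin{equation}\label{e:taylor}
  a=\sum_t\E\,[f_t(X_t)-f_t(Y_t)]
  \le\sum_t\E\Big[\frac12|\nabla f_t(X_t)|^2+\frac{1+H}2\,d(X_t,Y_t)^2\Big].
\end{equation}
Given $X_t$, the vectors $\nabla\phi_s(X_t)$, $s>t$, are independent and
centred, and $\nabla\phi_t(X_t)=0$. Hence
$\sum_t\E|\nabla f_t(X_t)|^2=\sum_t\sum_{s>t}G_s(0)/s^2\le a$.

It remains to control $H$. A second partial derivative of $f_t$ at a fixed
point is a sum of independent centred variables indexed by $s\ge n^\beta$. The
$s$-th is bounded by $Cs^{-2\beta}$, and by Parseval's identity its variance is
at most $Cs^{-1-2\beta}$. By Bernstein's inequality, the sum exceeds $\beta/4$
in absolute value with probability at most $2\exp(-cn^{2\beta^2})$. The third
derivatives of $f_t$ are at most $Cn^{3/2}$. A union bound over $t$ and over a
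grid of mesh $n^{-2}$ therefore shows that $H\le\beta$ with probability
$1-o(n^{-2})$. Since always $H\le Cn$ and $d\le1$, we obtain from
\eqref{e:taylor} that $a\le(1+\beta)\,\cC+o(1)$, uniformly over strategies. Let
$n\to\infty$ and then $\beta\downarrow0$.
\end{proof}

\subsection{Failure of the formula for $p>2$}
\label{ssec:example}

We construct a cycle with bridges of many lengths, on which $A$ different
blocks of rounds contribute equally to $\Phi$. The player postpones part of the
correction due to each block until the end of the game. The postponed parts
partly cancel, and cost a multiple of $\sqrt A$ instead of $A$.

\begin{proof}[Proof of Theorem \ref{thm:value}(iii).]
Fix integers $A>L\ge1$ and let $N=2^A$. A further parameter $F$ tends to
infinity through powers of $2$. The constants $c,C$ depend only on $p$, whereas
$O(\cdot)$ and $o(\cdot)$ refer to $F\to\infty$ with $A,L$ fixed.

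\emph{The instance.} The \emph{main} vertices are $0,\dots,N-1$, in cyclic
order. For each $0\le b<A$ and each multiple $i$ of $2^b$, join $e^-=i$ to
$e^+=i+2^b \pmod N$ by a path $e$ of length $2^b$, made of new edges of length
$1/N$. We call $e$ a \emph{bridge of level $b$}. Let $\pi(x)\in[0,N)$ be the
position of the vertex $x$ along the cycle. Each interior vertex of a bridge of
level $b$ has $\mu$-mass $\rho_b/N$, where $\rho_b=2^b/(FN)$. So these vertices
have total mass at most $2^b/F$. The remaining mass is shared equally by the
main vertices. Put
\[
  k_a=F^2N2^{-a}\quad(0\le a\le A),\qquad n=k_0 .
\]
For large $F$ the numbers $n\mu(x)$ are integers, and we take $\nu=\mu$.

\emph{Lower bound on $\Phi$.} Fix $1\le a\le A$. Call a vertex \emph{low} if it
is interior to a bridge of level less than $a$, and \emph{high} if it is
interior to any other bridge. Let $\psi:\R\to\R$ be non-decreasing and
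$2$-Lipschitz, with $\psi=i$ on $[i-\frac14,i+\frac14]$ for $i\in\Z$. For each
of the $N2^{-a}$ dyadic intervals $I\subset[0,N)$ of length $2^a$, let $f_I(x)$
be the distance from $\psi(\pi(x))$ to $\R\setminus I$ if $x$ is not high, and
let $f_I(x)=0$ if $x$ is high.

Any function $f=\sum_I\pm f_I$ is $2$-Lipschitz, and $f(x)=f(y)$ if $x$ is not
low and $d(x,y)\le1/4$. Hence
$|f(x)-f(y)|\le4^pd(x,y)^p+\mathbf{1}\{x\text{ is low}\}$. Integrating against
an optimal coupling, with $x\sim\mu$, gives
\[
  \sum_I\Big|\int f_I\,d(\hmu_k-\mu)\Big|\le4^p\,W(\hmu_k,\mu)^p+2^a/F .
\]
The variance of $f_I$ under $\mu$ is at least $c2^{3a}/N$. Take $k=\eta k_a$,
where $\eta$ is a small negative power of $2$. By the central limit theorem,
for large $F$ the left side has expectation at least
$cN2^{-a}(2^{3a}/Nk)^{1/2}=c\eta^{-1/2}2^a/F$. We fix $\eta$ so that
$c\eta^{-1/2}\ge2$. Then $w_k^p\ge4^{-p}2^a/F$ for $k=\eta k_a$, and so for all
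$\eta k_a/2<k\le\eta k_a$. These ranges are disjoint, and we conclude that
\begin{equation}\label{e:Phi-lb}
  \Phi\ge c\,ANF .
\end{equation}

\emph{Transport along bridges.} Suppose that
$\sigma=\mu+\sum_ej_e(\delta_{e^+}-\delta_{e^-})$, where
$\sum_e|j_e|\le1/(2N)$. With $b(e)$ the level of $e$, we claim that
\begin{equation}\label{e:bridge}
  W(\sigma,\mu)^p\le\sum_e2^{b(e)}|j_e|\,r_e^{p-1},\qquad
  r_e=\min\Big\{2^{b(e)},\ \frac{|j_e|}{\rho_{b(e)}}+\frac1N\Big\}.
\end{equation}
Indeed, take mass $|j_e|$ at one end of $e$ together with the interior mass of
$e$. Couple it monotonically with the interior mass together with mass $|j_e|$
at the other end. All displacements have the same direction and length at most
$r_e$, and their integral is $2^{b(e)}|j_e|$. Each main vertex has mass at
least $1/(2N)$, so this can be done on all bridges simultaneously. We call
$j_e$ the \emph{flow} through $e$.

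\emph{The strategy.} Let $P_b$ be the push-forward of signed measures under the
map sending $x$ to the main vertex $2^b\lfloor\pi(x)/2^b\rfloor$. For $b\ge A$
it annihilates measures of total mass $0$. Stage $a$, for $0\le a<A$, consists
of the $k_{a+1}$ rounds $k_{a+1}<t\le k_a$. At its start the player fixes a law
$\sigma_a$, and then draws each $Y_t$ from an optimal coupling of $\mu$ and
$\sigma_a$. We ignore for a moment whether these jobs are available. Let
\[
  Z_a=\sum_{k_{a+1}<t\le k_a}(\delta_{Y_t}-\sigma_a).
\]
Call $Z_a$ \emph{small} if $|Z_a(x)|\le F^{1/4}\sqrt{n\mu(x)}$ for all $x$.
This bound is $O(F^{5/4})$ at main vertices and $O(F^{3/4})$ elsewhere. We take
$\sigma_0=\mu$. For $a\le A-2$ we take
$\sigma_{a+1}=\mu-P_{a+L}Z_a/k_{a+2}$ if $Z_a$ is small, and $\sigma_{a+1}=\mu$
otherwise. For large $F$, each $\sigma_a$ is a probability measure and
$\sigma_a\le2\mu$.

By Bernstein's inequality, all $Z_a$ are small except on an event of
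probability $o(1/n)$. When they are, the jobs left after the last stage have
counting measure
\[
  R=k_A\mu-\sum_{a<A}(Z_a-P_{a+L}Z_a).
\]
This is non-negative, as $k_A\mu(x)$ has order $F^2$ at main vertices and order
$F$ elsewhere. So all requested jobs were available. The player finishes with
the strategy of Proposition \ref{prop:strategies}(i). On the exceptional event
any missing job is replaced arbitrarily; this event contributes $o(1)$ to the
cost.

\emph{Cost of the stages.} Let $I\subset[0,N)$ be a half-open interval with
integer endpoints. Given the earlier stages, $Z_a(\pi^{-1}I)$ is a centred
binomial variable, and so
\begin{equation}\label{e:binom}
  \|Z_a(\pi^{-1}I)\|_p\le C\sqrt{k_a|I|/N}=CF\sqrt{2^{-a}|I|}.
\end{equation}
Write $P_{a+L}Z_a=\sum_{a+L\le b<A}(P_b-P_{b+1})Z_a$. The $b$-th term is given
by flows through the bridges of level $b$, each equal to $0$ or to
$Z_a(\pi^{-1}I)$ for an interval with $|I|=2^b$. Note that
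$k_{a+2}\,\rho_b=F2^{b-a-2}$. Thus in \eqref{e:bridge} for $\sigma_{a+1}$, a
bridge of level $b$ has
\[
  k_{a+2}\|j_e\|_p\le CF2^{(b-a)/2}\qquad\text{and}\qquad
  \|r_e\|_p\le C2^{-(b-a)/2}.
\]
There are $N2^{-b}$ such bridges. By H\"older's inequality, and since $p>2$,
stage $a+1$ costs
\[
  k_{a+2}\,\E W(\sigma_{a+1},\mu)^p\le CNF\sum_{b\ge a+L}2^{(b-a)(1-p/2)}
  \le CNF\,2^{-L(p/2-1)} .
\]
Stage $0$ costs nothing.

\emph{Cost of the last $k_A=F^2$ rounds.} Given $R$, this is at most
$2^{p-1}\big(k_AW(R/k_A,\mu)^p+\sum_{k\le k_A}w_k^p\big)$. We write
\[
  k_A\mu-R=\sum_a(Z_a-P_0Z_a)+\sum_a(P_0-P_{a+L})Z_a .
\]
The first sum has total variation $O(F^{3/4})$, so removing it costs $o(F)$.
The second is given by flows through the bridges of level $0$. Each flow has
the form $\sum_aZ_a(\pi^{-1}I_a)$ with $|I_a|\le2^{a+L}$. The terms are
orthogonal, so by \eqref{e:binom} each flow has $L^2$ norm at most
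$CF\sqrt{A2^L}$. As $r_e\le1$ at level $0$, \eqref{e:bridge} and the triangle
inequality show that $k_AW(R/k_A,\mu)^p$ contributes at most
$CNF\sqrt{A2^L}+o(F)$.

We decompose $\hmu_k-\mu$ in the same way. For $k\ge F$, it differs from
$P_0(\hmu_k-\mu)$ by a measure of expected total variation $O((kF)^{-1/2})$.
The measure $P_0(\hmu_k-\mu)$ is given by flows of level $0$ with
$\E|j_e|\le k^{-1/2}$, and $\sum_e|j_e|\le1/(2N)$ fails with probability
exponentially small in $k$. So $w_k^p\le(CN+o(1))k^{-1/2}$ for $k\ge F$. For
$k<F$, total variation alone gives $w_k^p=O(k^{-1/2})$. Therefore
$\sum_{k\le k_A}w_k^p\le CNF+o(F)$.

Adding the contributions and dividing by \eqref{e:Phi-lb}, we obtain
\[
  \limsup_{F\to\infty}\frac{\ON}{\Phi}
  \le C\Big(2^{-L(p/2-1)}+\sqrt{2^L/A}\Big).
\]
Let $A\to\infty$ and then $L\to\infty$.
\end{proof}

\section{Further Questions}
\label{sec:open}

\begin{problem}
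For $p>2$, Theorem \ref{thm:value} determines $\ON$ only up to a power of
$\log n$. Is there a quantity, defined without reference to strategies, that is
comparable to $\ON$ on all instances? It would have to account for the
cancellation seen in Section \ref{ssec:example}.
\end{problem}

\begin{problem}
What is the best constant in Theorem \ref{thm:compare}? In particular, is
$n\,w_n^2$ non-decreasing in $n$ when $p=2$?
\end{problem}

\begin{problem}
On the torus, $\ON\sim\Phi$ at $p=2$. For which other spaces and measures does
$\ON/\OFF\to\infty$ imply $\ON/\Phi\to1$?
\end{problem}

\begin{problem}
Costs with hard constraints, such as those of \cite{J15}, fall outside
Corollary \ref{cor:quasi}. For them the player may gain by steering the
proportions of the free jobs instead of preserving them. Can the optimal cost
still be estimated uniformly in the graph?
\end{problem}

\end{document}
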